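\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tow}{\mathbin{\uparrow\uparrow}}
\DeclareMathOperator{\sgn}{sgn}

\title[An explicit unit-distance graph that is not 5-colorable]{From Chebyshev polynomials to\\an explicit unit-distance graph that is not 5-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give coordinates for a finite unit-distance graph that is not 5-colorable, and hence an explicit, though enormous, bound on the order of the smallest 6-chromatic unit-distance graph. Earlier explicit graphs were shown to need only five colors, and OpenAI's proof that the plane needs six gives neither a graph nor a bound. Our graph is built by adding and multiplying unit complex numbers with rational real part.
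\end{abstract}

\maketitle

\section{Introduction}

Which finite sets of points in the plane need many colors, if two points at distance 1 may never share a color? Joining the pairs at distance 1 turns such a set into a \emph{unit-distance graph}. By the de Bruijn--Erd\H{o}s theorem~\cite{dBE}, the largest chromatic number of such a graph is the chromatic number $\chi(\R^2)$ of the plane, whose determination is the Hadwiger--Nelson problem~\cite{soifer}. The classical bounds are 4, from the Moser spindle, and 7, from a tiling by hexagons.

The first graph needing five colors, due to de Grey~\cite{degrey}, has 1581 vertices. Heule~\cite{heule} brought this down to 553, and Parts~\cite{parts} to 509. Starting from a heptagonal construction of Haugland~\cite{haugland}, Heule and Przybocki~\cite{HP} recently found a 5-chromatic unit-distance graph $G_{449}$ on 449 vertices.

For six colors the situation is different. OpenAI~\cite{OAI} proved that $\chi(\R^2)\ge6$. Their proof passes from an arbitrary coloring to a measurable one by ergodic theory and a transfinite induction, and then studies the measurable coloring through weak limits. It shows that a finite 6-chromatic unit-distance graph exists, but does not identify one or bound its size, and Heule and Przybocki point out that they know of no example.

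Write $2\uparrow^1m=2^m$, and let $2\uparrow^{j+1}m$ be the result of applying $x\mapsto2\uparrow^jx$ to the number 1 a total of $m$ times. As usual, $\tow$ means $\uparrow^2$. We define graphs $H_n$ by the closed formulas \eqref{eq:W} and \eqref{eq:V}, and show the following:

\begin{theorem}\label{thm:main}
There is a 6-chromatic unit-distance graph on fewer than $2\uparrow^{1000}4$ vertices. Specifically, for $n=2\uparrow^{999}4$, the graph $H_n$ has fewer vertices than this and is not 5-colorable.
\end{theorem}

The gain over \cite{HP} is in the chromatic number: we do not lower the record of 449 vertices for 5-chromatic graphs. The gain over \cite{OAI} is that the graph and the bound are explicit. Like $G_{449}$, each $H_n$ lies in a cyclotomic field, since its coordinates involve only square roots of integers. The construction also reaches the true value of $\chi(\R^2)$, whether this is 6 or 7.

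\begin{theorem}\label{thm:field}
For all large $n$, we have $\chi(H_n)=\chi(\R^2)$. In particular, $\chi(\R^2)=\chi(F^2)$ for a field $F$ generated over $\Q$ by finitely many square roots of positive integers.
\end{theorem}

Davies~\cite{davies} proved statements of this kind in higher dimensions, with a quadratic field for $\R^4$ and with $\Q$ for $\R^d$ when $d\ge5$.

\section{Constructing $H_n$}

Points of the plane are written as complex numbers. The argument has three stages. We first define $H_n$, which is nearly invariant under many translations and rotations. We then turn a coloring of $H_n$ into a measurable coloring of a square with few monochromatic unit pairs. Lastly, we bound the measure of such pairs from below when there are five colors.

The implied constants in $O(\cdot)$, and the constants called $C$, are absolute. None comes from a compactness argument. They arise from a fixed list of elementary estimates involving the numbers displayed below, and all are far smaller than $2\tow10$.

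\subsection{Edge directions}

Let $n\ge2000$ and $M=(2\tow2n)!$. Put
\begin{equation}\label{eq:W}
U=\{u\in\C:|u|=1,\ M\operatorname{Re}u\in\Z\},\qquad
W=\Bigl\{\prod_{u\in U}u^{a_u}:a_u\in\{0,\dots,M-1\}\Bigr\}.
\end{equation}
Thus $|U|=4M$. The reason for this choice is that $u^k+u^{-k}=2T_k(\operatorname{Re}u)$, where $T_k$ is the Chebyshev polynomial, and $\operatorname{Re}u$ runs through an arithmetic progression.

\subsection{Vertices}

The graph $H_n$ is the unit-distance graph on
\begin{equation}\label{eq:V}
V=\Bigl\{\frac1M\sum_{w\in W}(x_w+iy_w)\,w:x_w,y_w\in\{0,\dots,M^2-1\}\Bigr\}.
\end{equation}
We have $|V|\le M^{4M^{4M}}<2\tow3n$. The coordinates lie in the field generated by the numbers $\sqrt{M^2-m^2}$ with $0\le m<M$.

\subsection{Reduction}

The \emph{defect} of a measurable coloring of a square is the Lebesgue measure of the set of $(z,\theta)\in\C\times[0,2\pi)$ such that $z$ and $z+e^{i\theta}$ lie in the square and have the same color. Both theorems reduce to the next two statements.

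\begin{proposition}\label{prop:transfer}
If $H_n$ is $q$-colorable, then there is a random $q$-coloring of $[-n,n]^2$, constant on the cells of a square grid, in which any two given points at distance 1 have the same color with probability $O(n^{-1/4})$.
\end{proposition}

\begin{proposition}\label{prop:defect}
Let $m_0=2\tow20$. Every measurable 5-coloring of $[-2000,2000]^2$ has defect greater than $1/(2\uparrow^{902}m_0)$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:field}]
Let $n=2\uparrow^{999}4$. A 5-coloring of $H_n$ would give a 5-coloring of $[-2000,2000]^2$ with defect $O(n^{-1/4})$, contrary to Proposition~\ref{prop:defect}. Deleting vertices one at a time, we reach a 6-chromatic induced subgraph of $H_n$. Its order is less than $2\tow3n<2\uparrow^{999}n=2\uparrow^{1000}4$.

For Theorem~\ref{thm:field}, fix a finite unit-distance graph with chromatic number $\chi(\R^2)$. For large $n$, Proposition~\ref{prop:transfer} and a union bound color it properly with $\chi(H_n)$ colors.
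\end{proof}

\subsection{Passing to a measurable coloring}

Here we prove Proposition~\ref{prop:transfer}, an effective form of the transfer theorem of \cite{OAI}. Averaging over nearly invariant sets of isometries is standard \cite{MRVZ,OAI}, and Davies~\cite{odd} used polynomial exponential sums to treat odd distances. The Chebyshev identity lets such sums replace the ergodic theory of \cite{OAI}.

\subsubsection{A random character}
Fix a proper coloring of $H_n$. Choose $w\in W$ and $v\in V$ by picking all the parameters in \eqref{eq:W} and \eqref{eq:V} uniformly and independently, and let $\mu$ be the law of $v$. For each color $a$, let $f_a$ equal $\sqrt\mu$ on the color class and 0 elsewhere. The function
\[
\varphi(z)=\sum_a\sum_{p\in\C}f_a(p)f_a(p+z)
\]
is positive definite on the discrete additive group $\C$, and $\varphi(0)=1$. By Bochner's theorem, $\varphi(z)=\E\psi(z)$ for a random character $\psi$ of this group, which we take independent of $w$. Put $\xi(z)=\psi(wz)$. Since the coloring is proper, $\E\xi(z)=0$ whenever $|z|=1$.

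Let $N=2\tow n$. For $u\in U$ and $0\le a\le N$, the laws of $\xi$ and $\xi(u^a\,\cdot)$ differ by at most $N/M$ in total variation. Consequently, for any measurable set $B$ of characters,
\begin{equation}\label{eq:rec}
\Pr\bigl(\xi\in B,\text{ and }\xi(u^b\,\cdot)\notin B\text{ for }b=1,\dots,n\bigr)=O(1/n).
\end{equation}
Indeed, the events obtained by replacing $\xi$ with $\xi(u^a\,\cdot)$, for $0\le a\le n$, are disjoint.

Put $M_0=(N^N)!$ and $M_{j+1}=M_j^N$, and note that $M_n$ divides $M$. Let $A_{j,l}$ be the set of characters with
\[
|\xi(y/M_j)-1|\le N^l/M_j\qquad\text{for }y\in\{1,i\}.
\]
These sets decrease with $j$ and increase with $l$. By averaging, there are $0\le j<n$ and $1\le l\le n$ such that $A=A_{j,l}$ and $A'=A_{j+1,l-1}$ satisfy $\Pr(\xi\in A\setminus A')\le2/n$. Write $K=M_j$.

Choose $t$ uniformly from $\{1,\dots,K^2\}/K^2$, independently of $\xi$. Put $z=t+i\sqrt{1-t^2}\in U$ and $\zeta=z^{n!}$, and let $I_a$ be the indicator of the event $\xi(\zeta^a\,\cdot)\notin A$. We claim that for each $t$,
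\begin{equation}\label{eq:inv}
\Pr(I_a\ne I_0)=O(1/n)\qquad(1\le a\le2n).
\end{equation}
Suppose that $\xi$ and $\xi(z^b\,\cdot)$ lie in $A'$, where $1\le b\le n$, and put $r=a\,n!/b$. The recurrence for Chebyshev polynomials of the second kind gives $\zeta^a=(z^b)^r=pz^b+p'$. Here $|p|,|p'|\le r$, and $p,p'$ are values at $t$ of integer polynomials of degree at most $2n\cdot n!$. So for $y\in\{1,i\}$, the number $y\zeta^a/K$ is an integer combination of $yz^b/M_{j+1}$ and $y/M_{j+1}$, with coefficients at most $rM_{j+1}/K$ in absolute value. As $2r\le N$, we get $\xi(\zeta^a\,\cdot)\in A$. By \eqref{eq:rec}, it follows that $\Pr(I_0=0,\,I_a=1)=O(1/n)$. Since $|\E I_a-\E I_0|\le N/M$, this proves \eqref{eq:inv}.

\subsubsection{Weyl differencing}
Put $\eta=N^{-n-1}$. Fix $\rho\in\Q(i)$ with $1/2\le|\rho|\le2$ and with denominator at most $2\eta^{-2}$. We claim that
\begin{equation}\label{eq:weyl}
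\E\,I_0\,\xi\bigl(2\rho(T_k(t)-T_{k'}(t))\bigr)=O(1/n)\qquad(0\le k'<k\le n\cdot n!).
\end{equation}
Fix $\xi$, and suppose that $|\E_t\,\xi(\rho f(t))|\ge\kappa$ for a polynomial $f$. Let $J=\lceil100/\kappa^2\rceil$, and assume that $J$ divides $K$. Shifting $t$ by $h/J^2$, where $1\le h\le J$, changes the mean by at most $2/J$. Averaging over $h$ and applying Cauchy--Schwarz, we find $h\ne h'$ such that the polynomial $f(t+h/J^2)-f(t+h'/J^2)$ satisfies the same inequality with $\kappa^2/2$ in place of $\kappa$.

Apply this step $k-1$ times, starting from $f=2(T_k-T_{k'})$ and $\kappa=1/n$. Throughout, $\kappa\ge(2n)^{-2^k}$, so every $J$ is less than $N$ and divides $K$. We end with a linear polynomial and can sum the geometric series. Thus the mean over $t$ in \eqref{eq:weyl} has modulus at most $1/n$ unless
\[
|\xi(\lambda\rho/K^2)-1|\le N^{1/4}/K^2
\]
for some rational $\lambda\ne0$ with numerator and denominator at most $N^{1/4}$ in absolute value. Let $B$ be the set of characters with this property.

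Take $u=(3+4i)/5\in U$, and suppose that $\xi$ and $\xi(u^b\,\cdot)$ lie in $B$, with witnesses $\lambda,\lambda'$ and with $1\le b\le n$. As $u$ is not a root of unity, $|\operatorname{Im}u^b|\ge5^{-n}$. Hence each $y\in\{1,i\}$ equals $r\lambda\rho+r'\lambda'\rho u^b$ for rationals $r,r'$ of modulus at most $2\cdot5^nN^{1/4}$. Their denominators are at most $N^N$, so $Kr$ and $Kr'$ are integers. Therefore
\[
|\xi(y/K)-1|\le K(|r|+|r'|)N^{1/4}/K^2\le N/K,
\]
and $\xi\in A$. Now \eqref{eq:rec} gives $\Pr(\xi\in B\setminus A)=O(1/n)$. Since $I_0$ does not depend on $t$, we obtain \eqref{eq:weyl}.

\subsubsection{Squaring}
Put $F_a=\xi(\rho\zeta^a)$ and $S=\frac1n\sum_{a=1}^nF_{2a}$. By near invariance and \eqref{eq:inv}, we have $\E I_0F_0=\E I_0S+O(1/n)$. Let $D_s=\{a-b:1\le a,b\le n,\ a+b=s\}$. Expanding $S^2$, and using the same two facts again, gives
\[
\E I_0|S|^2\le\frac1{n^2}\sum_{s=2}^{2n}\E I_0\Bigl|\sum_{k\in D_s}F_{s+k}F_{s-k}\Bigr|
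=\frac1{n^2}\sum_{s=2}^{2n}\E I_0\Bigl|\sum_{k\in D_s}F_kF_{-k}\Bigr|+O(1/n).
\]
But $F_kF_{-k}=\xi(2\rho T_{|k|n!}(t))$. So \eqref{eq:weyl} gives $\E I_0|\sum_{k\in D_s}F_kF_{-k}|^2=O(n)$. Two applications of Cauchy--Schwarz now yield
\begin{equation}\label{eq:minor}
\E I_0\,\xi(\rho)=O(n^{-1/4}).
\end{equation}

\subsubsection{The coloring}
Give each grid point $p\in\eta\Z[i]$ the color of $v+wp$, or an arbitrary color if $v+wp\notin V$. Give every other point the color of a nearest grid point. For $|p|\le2n$, translation by $wp$ changes $\mu$ by $O(n/M)$ in total variation. Two points of the square at distance 1 are rounded to grid points whose difference $g$ satisfies $||g|-1|\le2\eta$. They have the same color with probability at most
\[
\E\varphi(wg)+O(n/M)=\E\xi(g)+O(n/M).
\]
Let $m$ be a Gaussian integer nearest to $\eta^{-1}\sqrt{g/|g|}$, and put $g'=m/\overline m$. This is a unit vector with denominator at most $2\eta^{-2}$, and $g-g'$ is an element of $K^{-1}\Z[i]$ of modulus $O(\eta)$. So $\xi(g)-\xi(g')=O(N^n\eta)=O(1/N)$ when $\xi\in A$. Applying \eqref{eq:minor} to $g$ and to $g'$, we get $\E\xi(g)=\E\xi(g')+O(n^{-1/4})=O(n^{-1/4})$. This proves Proposition~\ref{prop:transfer}.

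\subsection{Verification}

It remains to prove Proposition~\ref{prop:defect}, so suppose that some 5-coloring violates it.

The plan is that of the geometric half of \cite{OAI}. From there we take the palettes of at most two colors, the use of Fourier decay, the separation of the points where a cycle of colors meets, the map to $K_5$ and its connected interfaces, and the final three cases, one of which ends with a Moser spindle. Arguments with interfaces go back to work on map-type colorings \cite{townsend,SV}. Our task is to replace every limit by an estimate at one of finitely many scales. No result of \cite{OAI} is assumed, but we do use the existence of a 5-chromatic unit-distance graph on 449 vertices \cite[Theorem~1.1]{HP}.

Write $u_\theta=e^{i\theta}$, and let $S_y$ be the unit circle centered at $y$. Let $\sigma$ be arc length on $S_0$, and recall that $\widehat\sigma(\omega)=O(|\omega|^{-1/2})$.

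\subsubsection{Scales}
We begin with an iterated pigeonhole argument of the kind used for the strong regularity lemma~\cite{AFKS}.

\begin{lemma}\label{lem:scales}
There are integers $m_1,\dots,m_{450}$ with $m_{k+1}\ge2\tow m_k$ for $0\le k<450$, and a Borel 5-coloring $c$ of $X=[-1000,1000]^2$, such that the following holds with $\delta_k=m_k^{-2}$. The defect of $c$ is at most $\varepsilon=\delta_{450}$. For each $k<450$, there is a set $Z_k$ of area at most $\delta_k$ such that any two points of $X\setminus Z_k$ at distance at most $\delta_{k+1}$ have the same color.
\end{lemma}

\begin{proof}
Let $f=(f_1,\dots,f_5)$ consist of the indicators of the given color classes. Let $\nu$ be the law of $|\omega|$ under the probability density proportional to $|\widehat f(\omega)|^2$. Put $G_0(m)=2\tow m$ and $G_{j+1}(m)=G_j^{2^m+1}(m)$, where the exponent denotes iteration. By induction, $G_j(m)\le2\uparrow^{2j+2}m$ for $m\ge10$.

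For any starting value $m_0\ge10$, there are $m_1,\dots,m_{j+1}\le G_j(m_0)$ with
\[
m_{k+1}\ge2\tow m_k,\qquad\nu\bigl((m_{k+1},m_{j+1}]\bigr)\le2^{-m_k}\qquad(0\le k\le j).
\]
This is trivial for $j=0$. To pass from $j$ to $j+1$, choose one of the intervals $(G_j^r(m_0),G_j^{r+1}(m_0)]$, $1\le r\le2^{m_0}$, with mass at most $2^{-m_0}$. Let $m_1$ be its left endpoint, and apply the case $j$ starting from $m_1$. We use $j=450$ and $m_0=2\tow20$, so the given defect is at most $1/m_{451}$.

Let $f'$ be the average of $f$ over disks of radius $\lambda=2^{-m_{450}}$. Plancherel's theorem and the decay of $\widehat\sigma$ give $\sum_a\langle f'_a,\sigma*f'_a\rangle\le1/m_{451}+O(\lambda^{1/2})$. Splitting the frequencies at $m_{k+1}$ and $m_{451}$ gives
\[
\|f'(\cdot+v)-f'\|_2^2=O(2^{-m_k})\qquad(|v|\le2\delta_{k+1}).
\]
Choose $s$ uniformly from $[1/10,1/5]$. On a neighborhood of $X$, let $c(z)$ be the least $a$ with $f'_a(z)\ge s$. The indicator of color $a$ is at most $10f'_a$, so the defect of $c$ is at most $\varepsilon$. Also $\Pr(c(z)\ne c(z'))\le10\sum_a|f'_a(z)-f'_a(z')|$.

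Let $Z_k$ be the set of $z\in X$ such that more than a tenth of the disk $B(z,2\delta_{k+1})$ has a color other than $c(z)$. Its expected area is $O(2^{-m_k/2})$, so some $s$ makes the area at most $\delta_k$ for every $k$. Two such disks with centers at distance at most $\delta_{k+1}$ share at least a quarter of their area, which gives the last assertion.
\end{proof}

All circles below are centered well inside $X$. A quantity is \emph{$k$-small} if it is at most $\delta_k^{1/C}$, and a statement holds for \emph{$k$-most} parameters if it fails on a set of $k$-small measure. The constant $C$ may grow from line to line, but it does not depend on $k$. Taking a square root, or multiplying by $\delta_{k-1}^{-O(1)}$, preserves $k$-smallness. A function of an angle is \emph{$k$-steady at scale $r$} if, outside a set of $k$-small measure, it takes equal values at any two angles at distance at most $r$.

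We will use the following \emph{chaining principle}. Let $J$ be an arc or the whole circle, and let $E\subseteq J$. Suppose that for each $|t|\le\delta_{k-1}/10$, the set of $\theta\in E$ with $\theta+t\in J\setminus E$ is $k$-small. Then $E$ or $J\setminus E$ is $k$-small. Indeed, taking $O(1/\delta_{k-1})$ steps extends the hypothesis to all $t$, and integrating over $t$ shows that $|E|\,|J\setminus E|$ is $k$-small.

\subsubsection{Two-colored circles}
Let $|y-y'|\le\delta_0$. The two points of $S_y$ at distance 1 from $y'+u_\theta$ are $y+u_{\tau^\pm(\theta)}$, where $\tau^\pm(\theta)$ is close to $\theta\pm60^\circ$. Explicitly, if $y'-y+u_\theta=Ru_\phi$, then $\tau^\pm(\theta)=\phi\pm\arccos(R/2)$.

\begin{lemma}\label{lem:drift}
Let $0<d\le r\le\delta_0$ and $|y-y'|=d$. No measurable function $s$ with values $\pm1$ is $0$-steady at scale $r$ and satisfies
\[
s(\theta+60^\circ)=-s(\theta),\qquad s(\tau^+(\theta))=s(\tau^-(\theta))
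\]
outside a set of measure $dr^2$.
\end{lemma}

\begin{proof}
We may assume that $y'-y=d$. The map $g=\tau^+\circ(\tau^-)^{-1}-120^\circ$ satisfies
\[
g(\theta)=\theta-\tfrac{2d}{\sqrt3}\cos(\theta+60^\circ)+O(d^2),\qquad g'(\theta)=1+O(d),
\]
and $s\circ g=s$ outside a set of measure $O(dr^2)$. For $m\le1/(10d)$, the iterate $g^m$ therefore has derivative in $[1/C,C]$, and $s\circ g^m=s$ outside a set of measure $O(r^2)$.

The mean of $s$ over an arc of length $r/C$ depends continuously on the arc. Up to $O(r)$, it changes sign under rotation by $60^\circ$. So this mean is $O(r)$ on some arc and on its five rotations. Among these six arcs, choose $I$ with $|\cos(\theta+60^\circ)|\ge\sqrt3/2$ at its center. Within distance $0.3$ of that center, $g$ moves all points in one direction, by between $d/2$ and $2d$.

Hence, after enlarging $C$, at least $1/(Cr)$ of the arcs $g^m(I)$ with $m\le1/(10d)$ are disjoint. Each has length at most $r$ and carries each sign on measure at least $r/C$. So each contains measure at least $r/C$ of the exceptional set for steadiness. That set then has measure at least $C^{-2}$ and is not $0$-small.
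\end{proof}

We need four ways of saying that a point is not exceptional.
\begin{itemize}
\item A point $z$ is \emph{proper} if the color $c(z)$ occupies length at most $\varepsilon^{1/4}$ of $S_z$.
\item A point $z$ is \emph{$k$-clear} if $Z_k$ occupies length at most $\delta_k^{1/4}$ of $S_z$.
\item A point $y$ is \emph{generic} if $c(y+u_\alpha)\ne c(y+u_\alpha+u_\beta)$ for all $(\alpha,\beta)$ outside a set of measure $\varepsilon^{1/2}$.
\item A pair $(y,y')$ with $|y-y'|\le\delta_0$, possibly with $y=y'$, is \emph{compatible} if $c(y'+u_\theta)$ differs from both colors $c(y+u_{\tau^\pm(\theta)})$ for all $\theta$ outside a set of measure $\varepsilon^{1/2}$.
\end{itemize}

Improper points cover area at most $\varepsilon^{3/4}$, and they cover length at most $\varepsilon^{1/4}$ of $S_y$ when $y$ is generic. The map $(\alpha,\beta)\mapsto x+Ru_\alpha+u_\beta$ is almost everywhere at most two-to-one and has Jacobian $R|\sin(\alpha-\beta)|$. For $1/2\le R\le2$, the preimage of $Z_k$ thus has measure $O(\delta_k^{1/2})$. So on \emph{every} circle of such a radius, $k$-most points are $k$-clear.

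Finally, let $y,y'$ be independent random points with densities at most $\varepsilon^{-1/10}$. Outside an event of probability $O(\varepsilon^{3/10})$, the point $y$ is generic, $(y,y)$ is compatible, and $(y,y')$ is compatible if $|y-y'|\le\delta_0$. To see the last claim, fix $y'-y$. The direction of the edge being tested has derivative at least $1/2$ in $\theta$, so the measure of the failing $\theta$ has integral $O(\varepsilon)$ over $y$. Now integrate over $y'-y$ and apply Markov's inequality. The other two claims follow in the same way.

Let $\Lambda_k(p)$ be the set of colors of the proper $k$-clear points in the open disk $B(p,\delta_{k+1}/2)$.

\begin{lemma}\label{lem:two}
For every $x$ and $2\le k\le430$, we have $|\Lambda_k(x+u_\theta)|\le2$ for $(k-2)$-most $\theta$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to bound the set of $\theta$ with $\{1,2,3\}\subseteq\Lambda_k(x+u_\theta)$. Discard the $(k-2)$-small set of $\theta$ for which more than a tenth of $B(x+u_\theta,\delta_{k+1}/2)$ fails to be both $k$-clear and $(k-2)$-clear. Suppose that measure at least $\delta_{k-2}$ remains. Then two remaining angles are at distance between $2\delta_{k-1}^2$ and $\delta_{k-1}/2$. Choosing at random in the two corresponding disks, we find $y,y'$ that are $k$-clear and $(k-2)$-clear, with $(y,y)$ and $(y,y')$ compatible.

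For each $a\le3$, there is a proper $k$-clear point $z$ of color $a$ within $\delta_{k+1}$ of $y$. Thus $c(y+u_\beta)=c(z+u_\beta)\ne a$ for $k$-most $\beta$. The same holds for $y'$. So $S_y$ and $S_{y'}$ have colors 4 and 5 outside a $k$-small set. The coloring of $S_y$ is also $(k-2)$-steady at scale $\delta_{k-1}$. By compatibility, it contradicts Lemma~\ref{lem:drift} with $r=\delta_{k-1}$.
\end{proof}

\subsubsection{Samples}
Let $g_a(y)$ be the length of the part of $S_y$ with color $a$, and write $\delta=\delta_{440}$. The decay of $\widehat\sigma$ gives $\int|\omega|\,|\widehat{g_a}(\omega)|^2\,d\omega=O(1)$. The sum of $h^{-1}\min(1,h^2|\omega|^2)$ over dyadic $h$ is $O(|\omega|)$. So among the first $\delta^{-3}$ dyadic numbers below $\delta_{441}/100$, there is an $h\ge\delta_{442}$ with
\[
\sum_a\|g_a(\cdot+v)-g_a\|_2^2=O(\delta^3h)\qquad(|v|\le10h).
\]
Tile $[-990,990]^2$ by squares $Q$ of side $h$, and let $Q^*$ be the concentric square of side $5h$. Call $Q$ \emph{rough} if the mean of $\sum_a|g_a(y)-g_a(y')|^2$ over $y,y'\in Q^*$ exceeds $\delta^2$. There are $O(\delta/h)$ rough squares.

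Let $p_a(z)$ be the proportion of $B(z,h)$ with color $a$, and put $L(z)=\{a:p_a(z)>1/10\}$. This set is never empty. Let $L(Q)$ be the union of the sets $L(z)$ over $z\in Q$. If $a\in L(Q)$, then color $a$ covers area at least $h^2/4$ of $Q^*$, and the integral of $g_a$ over this part is at most $\varepsilon$. If $Q$ is not rough, it follows that $g_a$ has mean $O(\delta)$ on $Q$. So on at least half of $Q$, we have $g_a=O(\delta)$ for all $a\in L(Q)$.

Choose a random point from this part of each square that is not rough, and call it a \emph{sample}. By a union bound, we may fix the choice so that all samples are generic and all pairs of samples at distance at most $\delta_0$ are compatible. Let $K_5$ be the complete graph on the colors. The sample in $Q$ has \emph{type} $e$ for every edge $e$ of $K_5$ with $e\subseteq L(Q)$. Thus the unit circle about a sample of type $e$ avoids both colors of $e$ outside a $440$-small set.

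\begin{lemma}\label{lem:exclude}
For all $z\in[-990,990]^2$ outside a set of area $O(\delta_{440})$, we have $c(z)\notin L(z')$ for every $z'\in S_z$.
\end{lemma}

\begin{proof}
Discard $Z_{440}$, and also the points $z$ for which $Z_{440}$ covers more than $1/100$ of $B(z,2h)$. For any other $z$, all but area $0.04\pi h^2$ of $B(z,2h)$ has color $c(z)$. Suppose that $c(z)\in L(z')$ with $z'\in S_z$. For each $\beta$ within $h$ of $\arg(z-z')$, translation by $u_\beta$ maps $B(z',h)$ into $B(z,2h)$. So the defect is at least $2h\cdot0.06\pi h^2>\varepsilon$, a contradiction.
\end{proof}

\subsubsection{Palettes}
For $0\le j\le421$, a \emph{junction of depth $j$} consists of a point $x$, a cycle $\Gamma$ in $K_5$, and, for each edge $e$ of $\Gamma$, a sample $y_e$ of type $e$ with $|y_e-x|\le\delta_{j+6}$. It is then also a junction of every smaller depth. Name the colors so that $\Gamma$ is $123$, $1234$ or $12345$. Let $Y(\theta)$ be the set of the colors $c(y_e+u_\theta)$, and define the \emph{palette}
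\[
P(\theta)=\begin{cases}Y(\theta)\cap\{4,5\}&\text{if }|\Gamma|=3,\\ \{5\}&\text{if }|\Gamma|=4\text{ and }5\in Y(\theta),\\ Y(\theta)&\text{otherwise.}\end{cases}
\]
The \emph{admissible} sets are $\{4\}$ and $\{5\}$ if $|\Gamma|=3$; they are $\{1,3\}$, $\{2,4\}$ and $\{5\}$ if $|\Gamma|=4$; and they are the five diagonals of $\Gamma$ if $|\Gamma|=5$.

\begin{lemma}\label{lem:palette}
A junction of depth $j$ has the following properties.
\begin{enumerate}
\item[(a)] The set $P(\theta)$ is admissible for $j$-most $\theta$.
\item[(b)] The function $P$ is $j$-steady at scale $\delta_{j+4}$.
\item[(c)] We have $c(x+u_\alpha+u_\beta)\notin P(\alpha)\cup P(\beta)$ for $j$-most $(\alpha,\beta)$.
\item[(d)] Let $P'$ be the palette of a junction of depth $j$ with the same cycle, at a point $x'$ with $|x-x'|\le\delta_1$. Define $\tau^\pm$ from the pair $(x,x')$. Then $P'(\theta)\cap P(\tau^\pm(\theta))=\emptyset$ for $j$-most $\theta$. In particular, $P(\theta)\cap P(\theta+60^\circ)=\emptyset$ for $j$-most $\theta$.
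\end{enumerate}
\end{lemma}

\begin{proof}
Put $k=j+2$. Divide the circle of angles into equal arcs, called windows, of length between $\delta_{k+1}/200$ and $\delta_{k+1}/100$, with the number of windows divisible by 6. In this proof, ``most'' means all but a $j$-small proportion. By Lemma~\ref{lem:two}, most windows $I$ contain an angle $\theta$ such that $\Lambda_I=\Lambda_k(x+u_\theta)$ has at most two elements. By Markov's inequality, most windows $I$ also have the following properties for all edges $e,e'$ of $\Gamma$.
\begin{itemize}
\item For most $\theta\in I$, the point $y_e+u_\theta$ has a color in $\Lambda_I\setminus e$, and this color differs from those of its two neighbors on $S_{y_{e'}}$.
\item For most $(\alpha,\beta)\in(I+60^\circ)\times(I-60^\circ)$, the point $y_e+u_\alpha+u_\beta$ has a color in $\Lambda_I$, and this color differs from $c(y_e+u_\alpha)$ and $c(y_e+u_\beta)$.
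\end{itemize}
Membership in $\Lambda_I$ holds because most of these points are proper and $k$-clear. For the second item, note that fixing $\alpha-\beta$ gives a circle of radius close to 1. Keep the windows all of whose rotations by multiples of $60^\circ$ have these properties.

Say that a color $a$ \emph{fills} $I$ if, for some $e$, we have $c(y_e+u_\theta)=a$ for most $\theta\in I$. The distances between the samples are much smaller than a window. So in this case every sample circle avoids $a$ on most of $I\pm60^\circ$.

By the first item, $\Lambda_I$ is contained in no edge of $\Gamma$. Moreover, $a$ fills $I$ if $\Lambda_I=\{a\}$, or if $\Lambda_I=\{a,b\}$ with $b$ on $\Gamma$. If $|\Gamma|=5$, then $\Lambda_I$ is therefore a diagonal, and both of its colors fill $I$. If $|\Gamma|=4$, then either 5 fills $I$, or $\Lambda_I$ is $\{1,3\}$ or $\{2,4\}$ and both of its colors fill $I$.

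If $|\Gamma|=3$, we claim that 4 or 5 fills $I$. This is clear unless $\Lambda_I=\{4,5\}$. In that case, it suffices to show that one of these colors fills $I+60^\circ$ or $I-60^\circ$, since the other then fills $I$. This in turn is clear unless $\Lambda_{I\pm60^\circ}=\{4,5\}$ for both signs. But then the second item gives $c(y_e+u_\alpha)=c(y_e+u_\beta)$ for most $(\alpha,\beta)$, and the claim follows. Applying the claim to $I+60^\circ$ as well, we see that the other of the colors 4 and 5 is absent from $Y(\theta)$ for most $\theta\in I$.

In all cases, $P$ equals a fixed admissible set on most of $I$, and each color of this set fills $I$. This gives (a). It also gives (b), once we discard the angles within $\delta_{j+4}$ of the end of a window.

For (c), we may assume that $|\sin(\alpha-\beta)|\ge\delta_j$. Write $x+u_\alpha+u_\beta=y_e+u_{\alpha_e}+u_{\beta_e}$. The change of variables $(\alpha,\beta)\mapsto(\alpha_e,\beta_e)$ moves points by at most $\delta_{j+5}$ and has Jacobian in $[1/2,2]$. So for most $(\alpha,\beta)$, every color of $P(\alpha)$ equals $c(y_e+u_{\alpha_e})$ for some $e$, and likewise for $\beta$. Now use that $y_e$ is generic.

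For (d), the maps $\tau^\pm$ defined from a sample of each junction differ by $O(\delta_{j+6})$ from those defined from $(x,x')$. For most $\theta$ their values lie in the same window, and compatibility gives the claim.
\end{proof}

\subsubsection{Placing finite graphs}
In the next two lemmas, fix a junction of depth at least 20.

\begin{lemma}\label{lem:place}
Let $G$ be a unit-distance graph on at most $1/\delta_5$ points $u_{\alpha_m}+u_{\beta_m}$, where $|\sin(\alpha_m-\beta_m)|\ge\delta_6/2$. For $12$-most $\theta$, there is a proper 5-coloring of $G$ in which each vertex $m$ has a color outside $P(\theta+\alpha_m)\cup P(\theta+\beta_m)$.
\end{lemma}

\begin{proof}
Choose $\theta$ and $v\in B(0,\delta_{17})$ uniformly, and give the vertex $p$ the color $c(x+u_\theta(p+v))$. Each edge is monochromatic with probability $O(\varepsilon\delta_{17}^{-2})$. For the $m$th vertex, write $p+v=u_{\alpha'}+u_{\beta'}$ with $\alpha',\beta'$ within $\delta_{16}$ of $\alpha_m,\beta_m$. The pair $(\theta+\alpha',\theta+\beta')$ has density $O(\delta_{17}^{-2})$. Apply Lemma~\ref{lem:palette}(c) at depth 20 and Lemma~\ref{lem:palette}(b) at depth 12, and take a union bound.
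\end{proof}

When $|\Gamma|=4$, let $E_{13}$, $E_{24}$ and $E_5$ be the sets on which $P$ takes its three admissible values.

\begin{lemma}\label{lem:long}
The following hold.
\begin{enumerate}
\item[(a)] If $|\Gamma|\ge4$, then $P$ is not confined to two admissible values outside a set of measure $2\delta_5$. In particular, if $|\Gamma|=4$, then $E_{13}$, $E_{24}$ and $E_5$ each have measure at least $\delta_5$.
\item[(b)] Let $|\Gamma|=4$, let $E$ be $E_{13}$ or $E_{24}$, and let $|t|\le\delta_{11}$. Then the set of $\theta\in E$ with $\theta+60^\circ+t\in E$ is $12$-small.
\item[(c)] If $|\Gamma|=5$, then for $12$-most $\theta$ there is a $\phi\in\theta+60^\circ\Z$ with $P(\phi)\cap P(\phi+180^\circ)=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Define $\gamma$ by $u_\gamma=(5+i\sqrt{11})/6$. The points $\sqrt3u_{m\gamma}$, $m=0,1,\dots$, form a path with unit edges. Since $u_\gamma$ is not an algebraic integer, $6^m(u_{m\gamma}-1)$ is a nonzero element of $\Z[\sqrt{-11}]$ for $m\ge1$. Hence $|u_{m\gamma}-1|\ge6^{-m}$. By the pigeonhole principle, some positive even $m=O(1/\delta_4)$ has $m\gamma$ within $\delta_4/100$ of 0 modulo $2\pi$. Adding multiples of $m$ to 1, we find an odd $\ell\le\exp(O(1/\delta_4))\le\delta_5^{-1/2}$ with $\ell\gamma\equiv2\gamma'$, where $|\gamma'-\gamma|\le\delta_4/100$.

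The ends $\sqrt3$ and $\sqrt3u_{\ell\gamma}$ have the common neighbor $Ru_{\gamma'}$, where $R$ is the root near $\sqrt3$ of $R^2-2\sqrt3R\cos\gamma'+2$. It satisfies $|R-\sqrt3|\le\delta_4/10$. This closes a walk of odd length. Each of its vertices has the form $u_\alpha+u_\beta$ with $\alpha-\beta=60^\circ$, except for the last, where $|\alpha-\beta-60^\circ|\le\delta_4$.

Suppose that $P$ is confined to two values. We use Lemma~\ref{lem:palette}(d) for all vertices, and Lemma~\ref{lem:palette}(b) at depth 0 for the last. For $0$-most $\theta$, every vertex then has $P(\theta+\alpha)\cup P(\theta+\beta)$ equal to the union of the two values. This union has at least three colors, so Lemma~\ref{lem:place} colors an odd closed walk with two colors, which is impossible.

(b) By symmetry, take $E=E_{13}$. Let $\beta$ be at distance at least $\delta_6$ from $60^\circ\Z$, and consider the equation
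\[
|u_{60^\circ+t}+u_{\beta'}-1-u_\beta|^2=1.
\]
It holds at $t=0$, $\beta'=\beta$, where the derivative of the left side in $\beta'$ is $-2\sin(\beta-120^\circ)$. So it has a solution $\beta'=\beta'(\beta)$ for which $\beta'-\beta$ and its derivative in $\beta$ are $O(\delta_{11}/\delta_6^2)$. By Lemma~\ref{lem:place}, for each $\beta$ only a $12$-small set of $\theta$ satisfies
\[
\theta,\ \theta+60^\circ+t\in E_{13}\qquad\text{and}\qquad\theta+\beta,\ \theta+\beta'\in E_{24},
\]
since both ends of the edge would have color 5. For each $\theta$, the second condition holds on a set of $\beta$ of measure at least $\delta_5/2$, by (a) and by Lemma~\ref{lem:palette}(b) at depth 6. Now integrate over $\beta$.

(c) Disjointness makes the five diagonals into a 5-cycle. For $12$-most $\theta$, the palettes along $\theta+60^\circ\Z$ form a closed walk of length 6 in it. The steps cannot all have the same orientation. So some three consecutive steps have sum $\pm1$, and their ends are disjoint.
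\end{proof}

\subsubsection{Separating junctions}
We can now show that junctions are sparse.

\begin{lemma}\label{lem:sep}
Two junctions of depth 421 with the same cycle cannot lie at a distance $d\in[\delta_{420},\delta_{17}]$.
\end{lemma}

\begin{proof}
Call their points $x,x'$ and their palettes $P,P'$. If $|\Gamma|=3$, then $P$ contradicts Lemma~\ref{lem:drift} with $r=\delta_4$. Here we use Lemma~\ref{lem:palette}(a) and (d) at depth 421, and (b) at depth 0.

Let $|\Gamma|\ge4$. Consider pairs $(\theta,\theta')$ such that $\theta$, $\theta'$ and $\arg(x'-x)+90^\circ$ are pairwise at least $\delta_{12}$ apart modulo $180^\circ$. Let $z$ be the intersection of the lines $x+i\R u_\theta$ and $x'+i\R u_{\theta'}$. Write $z=x+iru_\theta$, so that $r=O(d/\delta_{12})$. Then $z=x+u_\alpha+u_\beta$ with
\[
\alpha=\theta+\arcsin(r/2),\qquad\beta=\theta+180^\circ-\arcsin(r/2).
\]
For fixed $\theta'$, both angles have derivative $1+O(d/\delta_{12}^2)$ in $\theta$. By Lemma~\ref{lem:palette}(b) at depth 12, we have $P(\alpha)=P(\theta)$ and $P(\beta)=P(\theta+180^\circ)$ for $12$-most pairs. The same holds at $x'$. The map $(\theta,\theta')\mapsto z$ is at most four-to-one and has Jacobian at least $d^2\delta_{12}^2/C$. So Lemma~\ref{lem:palette}(c) at depth 421 applies to $z$ for $12$-most pairs. For these pairs, the set
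\begin{equation}\label{eq:cone}
P(\theta)\cup P(\theta+180^\circ)\cup P'(\theta')\cup P'(\theta'+180^\circ)
\end{equation}
misses the color $c(z)$.

Suppose that $|\Gamma|=5$. By Lemma~\ref{lem:long}(c), there is a color, say 5, such that $P'(\theta')\cup P'(\theta'+180^\circ)$ consists of the other four on a set of measure at least $1/10$. By \eqref{eq:cone}, $P(\theta)$ is $\{1,3\}$, $\{2,4\}$ or $\{1,4\}$ for $12$-most $\theta$. The last set meets all three, so Lemma~\ref{lem:palette}(d) rules it out. This contradicts Lemma~\ref{lem:long}(a).

Suppose that $|\Gamma|=4$. Each admissible value of $P'$ occurs on measure at least $\delta_5$, so \eqref{eq:cone} forces $P(\theta+180^\circ)=P(\theta)$ for $12$-most $\theta$. Then $P(\theta-60^\circ)$, $P(\theta)$ and $P(\theta+60^\circ)$ are distinct for $12$-most $\theta$. Let $|t|\le\delta_{11}$. By Lemma~\ref{lem:long}(b), $12$-most $\theta\in E_{13}$ have $\theta+t\pm60^\circ\notin E_{13}$, and hence $\theta+t\in E_{13}$. By chaining, $E_{13}$ or its complement is $12$-small. This again contradicts Lemma~\ref{lem:long}(a).
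\end{proof}

\subsubsection{Finding an isolated junction}
The next lemma is the topological step.

\begin{lemma}\label{lem:top}
There are an index $20\le k\le400$, a junction $(x,\Gamma)$ of depth $k+2$, and an angle $\phi_e$ for each edge $e$ of $\Gamma$, with the following property. For all points $z=x+(1+t)u_\theta$ with $\delta_{k+1}\le|t|\le2\delta_{k+1}$, outside a set of area $O(\delta_{440})$,
\[
\sgn(t)\cos(\theta-\phi_e)\ge\delta_{12}\quad\Longrightarrow\quad c(z)\notin e.
\]
\end{lemma}

\begin{proof}
Let $\mathcal J$ be the set of points of $[-980,980]^2$ that carry a junction of depth 421, and let $x\in\mathcal J$. There are 37 cycles in $K_5$. So by Lemma~\ref{lem:sep}, the set $\mathcal J\cap B(x,\delta_{17}/2)$ is a union of at most 37 sets of diameter at most $\delta_{420}$. Hence there is a $k(x)\in\{20,30,\dots,400\}$ such that no point of $\mathcal J$ has distance in $[\delta_{k(x)+9},\delta_{k(x)}]$ from $x$.

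Cover $\mathcal J$ by open disks $B(x,\delta_{k(x)+9})$, each time choosing an uncovered $x\in\mathcal J$ with $k(x)$ least. Any two chosen centers $x,x'$ are more than $\max(\delta_{k(x)},\delta_{k(x')})$ apart, and there are $O(\delta_{17}^{-2})$ of them. Take the closures of these disks, together with closed disks of radius $h$ about the centers of the rough squares. Whenever two disks meet, replace them by a disk that contains both and whose radius is at most the sum of theirs.

We end with disjoint disks, called \emph{holes}. Each chosen center $x$ lies in a \emph{large} hole contained in $B(x,2\delta_{k(x)+9})$, and no other large hole meets $B(x,\delta_{k(x)}/2)$. The remaining holes are \emph{small}, and their radii sum to $O(\delta_{440})$. We need only the holes that meet $[-901,901]^2$.

Away from the interiors of the holes we have $|L(z)|\le2$, since otherwise $z\in\mathcal J$. Normalizing the vector $(\max(p_a(z)-1/10,0))_a$ to have sum 1 therefore gives a continuous map $\Phi$ to $K_5$, viewed as the 1-skeleton of a simplex. The support of $\Phi(z)$ is $L(z)$.

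A noncontractible loop in a graph is freely homotopic to a unique cyclically reduced closed walk, and the edges of this walk include a cycle. Every loop in the homotopy class passes through the midpoint of each edge of that cycle. If $\Phi$ were noncontractible on the boundary of a small hole, then the center of the hole would thus lie in $\mathcal J$, which it does not. So $\Phi$ extends continuously over the small holes.

Suppose that $\Phi$ also extends over all large holes meeting $[-900,900]^2$. On this square it then lifts to a map $\Psi$ into the universal cover of $K_5$, which is a tree. Form a finite graph $G$ from a 5-chromatic component of $G_{449}$, placed inside $[-500,500]^2$, and one Moser spindle for each point $p$ of $\frac1{20}\Z^2\cap[-500,500]^2$. The sp indle for $p$ is placed within distance $3/\sqrt{11}<0.91$ of $p$. Apply a random rotation about the origin and a random translation of length at most 1 to the whole configuration. With positive probability, $c$ is proper on $G$, every vertex satisfies Lemma~\ref{lem:exclude}, and the unit circle about every vertex misses all holes.

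For a vertex $z$, the set $\Psi(S_z)$ is a subtree, and none of its points has $c(z)$ in its support. The subtrees of two vertices at distance less than 2 meet. By Helly's theorem for trees, the subtrees of all the vertices in $B(p,0.99)$ have a common point $m_p$.

For adjacent grid points $p,p'$, both $m_p$ and $m_{p'}$ lie in all seven subtrees of the spindle for $p$. The intersection of these subtrees is connected. It contains no interior point of an edge, since the spindle cannot be colored with three colors. So $m_p=m_{p'}$, and this point is a vertex of the tree. All the $m_p$ are therefore one vertex, and its color does not occur on $G$. This contradicts $\chi(G_{449})=5$.

Hence $\Phi$ is noncontractible on the boundary of some large hole $D$. Let $x$ be its chosen center, let $k=k(x)$ and $R=\delta_k/4$, and let $\Gamma$ be a cycle in the reduced walk. The points of $\partial D$ that map to the midpoints of the edges of $\Gamma$ provide a junction $(x,\Gamma)$ of depth $k+2$.

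For an edge $e$ of $\Gamma$, the preimage of its midpoint meets every simple closed curve that separates the two boundary circles of the annulus $\overline{B(x,R)}\setminus\operatorname{int}D$. This preimage is compact, so by planar separation it contains a connected set $K_e$ joining $\partial D$ to some point $x+Ru_{\phi_e}$.

Finally, let $z$ be as in the statement. Outside a set of area $O(\delta_{440})$, the point $z$ satisfies Lemma~\ref{lem:exclude} and $S_z$ misses the small holes. The distances from $z$ to the two ends of $K_e$ are
\[
1+t+O(\delta_{k+9})\qquad\text{and}\qquad1+t-R\cos(\theta-\phi_e)+O(R^2).
\]
If $\sgn(t)\cos(\theta-\phi_e)\ge\delta_{12}$, these lie on opposite sides of 1. Then $S_z$ contains a point $z'\in K_e$ with $L(z')=e$, and so $c(z)\notin e$.
\end{proof}

\subsubsection{Case splitting}
Take the junction from Lemma~\ref{lem:top}, and put $\sigma_e(\theta)=\sgn\cos(\theta-\phi_e)$. By Fubini's theorem, there are $t_+>0>t_-$ in the range of that lemma such that, for $12$-most $\theta$, both points $z_\pm(\theta)=x+(1+t_\pm)u_\theta$ are proper, $14$-clear and outside the exceptional set. For $12$-most $\theta$, their colors and those of $P(\theta)$ all lie in $\Lambda_{14}(x+u_\theta)$. Lemmas~\ref{lem:top} and~\ref{lem:two} then give, for $12$-most $\theta$,
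\begin{equation}\label{eq:sides}
c\bigl(z_{\sigma_e(\theta)}(\theta)\bigr)\notin e\ \text{ for all }e,\qquad\text{and}\qquad c(z_\pm(\theta))\in P(\theta)\ \text{ if }|P(\theta)|=2.
\end{equation}

\emph{Case 1: $|\Gamma|=5$.} Three of the five signs $\sigma_e(\theta)$ agree, and the corresponding three edges cover at least four colors. The same three signs agree at $\theta+180^\circ$. By \eqref{eq:sides}, exactly one color is left uncovered, and it lies in both $P(\theta)$ and $P(\theta+180^\circ)$, for $12$-most $\theta$. This contradicts Lemma~\ref{lem:long}(c).

\emph{Case 2: $|\Gamma|=4$.} Throughout this case we ignore $12$-small sets of angles. If $\sigma_{12}=\sigma_{23}$, then one of $z_\pm$ avoids the colors 1 and 3, so $\theta\notin E_{13}$. If $\sigma_{12}\ne\sigma_{23}$, then both points avoid 2, and $z_{\sigma_{34}}$ also avoids 4, so $\theta\notin E_{24}$. The zeros of $\cos(\theta-\phi_{12})$ and $\cos(\theta-\phi_{23})$ therefore cut the circle into four arcs, with $E_{13}$ inside one antipodal pair and $E_{24}$ inside the other.

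For such an arc $(p,q)$, call $(p,q-60^\circ)$ its \emph{head} and $(p+60^\circ,q)$ its \emph{tail}. Let $E$ be whichever of $E_{13}$ and $E_{24}$ the arc may meet. For $\theta$ in the head, one of $\theta$ and $\theta+60^\circ$ lies in $E$ and the other lies in $E_5$. By Lemma~\ref{lem:long}(b), if $\theta\in E$, if $|t|\le\delta_{11}$, and if $\theta+t$ is in the head, then $\theta+t\in E$. By chaining, the head lies in $E$ and the tail in $E_5$, or vice versa.

In particular, the head and the tail do not overlap. After a $12$-small change of the endpoints, all four arcs thus have length between $60^\circ$ and $120^\circ$. Label each arc ``head'' or ``tail'' according to the part that lies in $E_5$, choosing arbitrarily if both parts are empty. We claim that $E_{13}$ and $E_{24}$ each contain an arc of length $60^\circ$.

Suppose first that an arc $(p,q)$ labeled ``tail'' is followed by an arc $(q,p+180^\circ)$ labeled ``head''. Then $E_5$ contains $(p+60^\circ,p+120^\circ)$. So it misses $(p,p+60^\circ)$ and $(p+120^\circ,p+180^\circ)$, and these are the required arcs.

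Otherwise all the labels agree, and by reflection we may assume that they are all ``tail''. For each arc $(p,q)$, the set $E_5$ misses the head $(p,q-60^\circ)$. It contains the tail $(q-120^\circ,p)$ of the preceding arc, so it also misses $(q-60^\circ,p+60^\circ)$. Thus $E_5$ misses the first $60^\circ$ of every arc, and the claim follows.

Let $I$ and $J$ be the middle $50^\circ$ of the two arcs in the claim. They are at least $10^\circ$ apart modulo $180^\circ$. The connected set $\{u_\alpha+u_\beta:\alpha\in I,\ \beta\in J\}$ contains the vertices of a rhombus of side $2\sin25^\circ$. Its diameter is therefore at least $2\sqrt2\sin25^\circ>1$, and it contains a unit edge. Apply Lemma~\ref{lem:place} to this edge with $|\theta|\le5^\circ$. Both ends receive color 5, a contradiction.

\emph{Case 3: $|\Gamma|=3$.} Let $s(\theta)=1$ if $P(\theta)=\{4\}$, and let $s(\theta)=-1$ otherwise. Let $J$ be an arc on which $|\cos(\theta-\phi_e)|\ge\delta_{12}$ for all three edges. Two of the signs $\sigma_e$ agree on $J$. For $t$ of that sign, Lemma~\ref{lem:top} shows that $x+(1+t)u_\theta$ has color 4 or 5.

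Write $\arccos((1+t)/2)=60^\circ+b$. Lemma~\ref{lem:palette}(c) and (d) at depth $k+2$ give $s(\theta+b)=s(\theta-b)$ for $(k+2)$-most pairs $(\theta,b)$ with $\theta\in J$. Here $2b$ ranges over an interval of length at least $\delta_{k+1}$. For $99\%$ of these shifts, the equality holds for $(k+2)$-most $\theta\in J$. Every number of modulus at most $\delta_{k+1}/10$ is a difference of two such shifts. Shortening $J$ by $O(\delta_{k+1})$ and chaining, we find that $s$ is constant on $J$ outside a $12$-small set.

Thus $s$ agrees, for $12$-most $\theta$, with a step function having at most six jumps. Since $s(\theta+60^\circ)=-s(\theta)$ for $12$-most $\theta$, there are exactly six jumps, and they are $60^\circ$ apart up to a $12$-small error. Let $\theta_0$ be one of them.

Put $q=(\sqrt{11}+i)/2$ and $r=u_{30^\circ}/\sqrt3$. The seven points $p$ in Table~\ref{tab:spindle} form a Moser spindle, and so do their images
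\[
z=1.24-0.185i-\tfrac{4+3i}{5}\,p.
\]
Each image equals $u_\alpha+u_\beta$, where $\{\alpha,\beta\}=\{\arg z\pm\arccos(|z|/2)\}$.

\begin{table}[ht]
\centering
\caption{The placement of the spindle. The angles are correct to within $0.1^\circ$.}
\label{tab:spindle}
\begin{tabular}{crrrcc}
\hline
$p$ & \multicolumn{1}{c}{$z$} & \multicolumn{1}{c}{$\alpha$} & \multicolumn{1}{c}{$\beta$} & $\lfloor\alpha/60^\circ\rfloor$ & $\lfloor\beta/60^\circ\rfloor$\\
\hline
$0$ & $1.240-0.185i$ & $42.7^\circ$ & $300.3^\circ$ & 0 & 5\\
$q$ & $0.213-1.580i$ & $240.6^\circ$ & $314.8^\circ$ & 4 & 5\\
$qr$ & $1.129-1.179i$ & $278.5^\circ$ & $349.1^\circ$ & 4 & 5\\
$q\bar r$ & $0.324-0.586i$ & $9.4^\circ$ & $228.5^\circ$ & 0 & 3\\
$\bar q$ & $-0.387-0.780i$ & $179.4^\circ$ & $307.8^\circ$ & 2 & 5\\
$\bar qr$ & $0.598-0.952i$ & $246.4^\circ$ & $357.9^\circ$ & 4 & 5\\
$\bar q\bar r$ & $0.255-0.013i$ & $79.8^\circ$ & $274.4^\circ$ & 1 & 4\\
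\hline
\end{tabular}
\end{table}

All fourteen angles are at least $0.2^\circ$ from $60^\circ\Z$, and the last two entries of each row have opposite parity. So for $12$-most $\theta$ within $0.1^\circ$ of $\theta_0$, every vertex has $P(\theta+\alpha)\cup P(\theta+\beta)=\{4,5\}$. Lemma~\ref{lem:place} then colors the spindle properly with the colors 1, 2 and 3, which is impossible.

All three cases lead to a contradiction. This proves Proposition~\ref{prop:defect}, and with it Theorem~\ref{thm:main}.

\end{document}
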